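\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{nearly}}
\newtheorem*{thmB}{Theorem \ref{optimal}}
\newtheorem*{thmC}{Theorem \ref{count}}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\gin}{\mathrm{gin}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Generic initial ideals and nearly polytopal spheres}
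\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai proved Kalai's conjecture that every shifted order ideal $U$ of monomials of degree at most $k=\lfloor d/2\rfloor$ is recovered from the generic initial ideal of the squeezed sphere $S_d(U)$. For $d\ge6$, almost no such $U$ comes from a polytope. We show that every $S_d(U)$ with $n$ vertices nevertheless differs from the boundary of a simplicial $d$-polytope in only $O(n^{k-1/(k-1)})$ faces, and that this exponent is optimal. For $d\ge8$ we prove that the largest distance from $U$ to the order ideals of polytopes has the exact order $n^k(n\log n)^{-1/(k-1)}$. We also show that simplicial $d$-polytopes with $n$ vertices have $2^{\Theta(n\log n)}$ distinct generic initial ideals for each $d\ge6$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $K$ is a field of characteristic $0$ and $R_{[n]}=K[x_1,\dots,x_n]$. We write $\gin(I)$ for the reverse lexicographic generic initial ideal of $I$, where $x_1>\dots>x_n$. For a simplicial $(d-1)$-sphere $\Gamma$ on $[n]=\{1,\dots,n\}$ with Stanley--Reisner ideal $I_\Gamma$, put
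$$U(\Gamma)=\{u\in R_{[n-d-1]}: u\text{ is a monomial},\ u\notin\gin(I_\Gamma)\}.$$
A set of monomials of $R_{[m]}$ is a \emph{shifted order ideal} if it contains $1,x_1,\dots,x_m$ and is closed under taking divisors and under replacing a factor $x_i$ by $x_j$ with $i<j\le m$. Let $k=\lfloor d/2\rfloor$, and let $\cU(d,n)$ be the set of shifted order ideals in $R_{[n-d-1]}$ of degree at most $k$. If $P$ is a simplicial $d$-polytope with $n$ vertices, then Stanley's hard Lefschetz theorem \cite{St} implies that $U(P):=U(\partial P)$ belongs to $\cU(d,n)$ and determines $\gin(I_{\partial P})$; see \cite[Lemma 3.4]{M1}.

Kalai \cite{K1} attached a \emph{squeezed sphere} $S_d(U)$ to each $U\in\cU(d,n)$ and conjectured \cite[Problem 24]{K2} that
\begin{equation}\label{kalai}
U(S_d(U))=U.
\end{equation}
This is the main theorem of Murai's paper \cite[Theorem 4.2]{M1}. Murai \cite{M2} later proved the strong Lefschetz property for squeezed spheres. That property is now known for all simplicial spheres \cite{A,PP,KX}, so their generic initial ideals are completely characterized.

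Much less is known for polytopes. The sphere $S_d(U)$ is polytopal if $U$ is lexicographic (Billera and Lee \cite{BL}) or if $d\le5$ (Pfeifle \cite{P} and Murai \cite[\S6]{M1}). On the other hand, there are at most $n^{d(d+1)n}$ labeled combinatorial types of simplicial $d$-polytopes with $n$ vertices \cite{GP}, while $|\cU(d,n)|=2^{\Omega(n^{k-1})}$. Hence for $d\ge6$ almost no $U$ has the form $U(P)$, as observed in \cite[\S6]{M1}. In this paper we determine how far \eqref{kalai} extends to polytopes in these dimensions. Implied constants depend only on $d$, and $\sd$ denotes symmetric difference.

Our first result says that every $U$ is realized by a sphere which is nearly polytopal. Note that $U$ and $S_d(U)$ may have $\Theta(n^k)$ elements.

\begin{thmA}
Let $d\ge6$. For every $U\in\cU(d,n)$ there is a simplicial $d$-polytope $P$ with vertex set $[n]$ such that
$$|S_d(U)\sd\partial P|=O(n^{k-\frac1{k-1}})\quad\text{and}\quad|U\sd U(P)|=O(n^{k-\frac1{k-1}}).$$
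\end{thmA}

The exponent cannot be lowered, even if $S_d(U)$ is replaced by any other sphere realizing $U$ (Corollary \ref{far}). For the order ideals themselves we find the exact order of the error when $d\ge8$. Put
$$\delta(d,n)=\max_{U\in\cU(d,n)}\ \min_P\ |U\sd U(P)|,$$
where $P$ runs over the simplicial $d$-polytopes with $n$ vertices.

\begin{thmB}
For $d\ge8$ one has
$$\delta(d,n)=\Theta\left(\frac{n^k}{(n\log n)^{1/(k-1)}}\right).$$
The lower bound also holds for $d=6,7$.
\end{thmB}

For $d=6,7$ these two theorems leave a gap of a factor $\sqrt{\log n}$, which we have not closed. Finally, we count the order ideals that polytopes realize exactly.

\begin{thmC}
For $d\ge6$, the simplicial $d$-polytopes with $n$ vertices have $2^{\Theta(n\log n)}$ distinct generic initial ideals. The lower bound is attained by polytopal squeezed spheres.
\end{thmC}

In \S1 we collect elementary estimates. In \S2 we construct polytopes in which each vertex deletes a prescribed box of faces, and in \S3 we use them to prove Theorem \ref{nearly}. In \S4 we show that certain rearrangements of faces preserve generic initial ideals. This supplies the logarithmic gain in Theorem \ref{optimal}, which is proved in \S5. Theorem \ref{count} is proved in \S6. From now on $k\ge3$ and $n$ is large.

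\section{Generic initial ideals and squeezed spheres}

Tuples are compared componentwise, and a finite set of integers is identified with the tuple of its elements in decreasing order. A \emph{down-set} is a set of tuples closed under decreasing the entries. A cube is \emph{mixed} for a down-set if it meets both the down-set and its complement.

\begin{lemma}\label{grid}
Divide $[Rs]^e$ into $R^e$ cubes of side $s$. If $g$ is a nonincreasing function on $[Rs]^e$ with values in $[0,H]$, then $\sum_Q(\max_Qg-\min_Qg)\le eR^{e-1}H$, the sum being over the cubes. In particular, a down-set has at most $eR^{e-1}$ mixed cubes.
\end{lemma}

\begin{proof}
The cubes form at most $eR^{e-1}$ chains under translation by $(s,\dots,s)$. Each chain contributes at most $H$.
\end{proof}

For a simplicial complex $\Gamma$ on $[n]$, let $\Gamma_k$ be the family of its faces with $k$ elements. Let $\dist(\Gamma,\Gamma')$ be the number of monomials of degree $k$ lying in exactly one of $\gin(I_\Gamma)$ and $\gin(I_{\Gamma'})$. If $\Gamma,\Gamma'$ are spheres with $U(\Gamma),U(\Gamma')\in\cU(d,n)$, then
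\begin{equation}\label{udist}
|U(\Gamma)\sd U(\Gamma')|\le\dist(\Gamma,\Gamma')+O(n^{k-1}).
\end{equation}

\begin{lemma}\label{lip}
One has $\dist(\Gamma,\Gamma')\le|\Gamma_k\sd\Gamma'_k|+O(n^{k-1})$.
\end{lemma}

\begin{proof}
Passing to $\gin$ preserves inclusions and Hilbert functions. Comparing both ideals with $I_\Gamma\cap I_{\Gamma'}$, we see that $\dist(\Gamma,\Gamma')$ is at most the number of monomials of degree $k$ in exactly one of $I_\Gamma$ and $I_{\Gamma'}$. Only $O(n^{k-1})$ monomials of degree $k$ are not squarefree.
\end{proof}

We recall squeezed spheres, with the vertices in the order opposite to that of \cite{M1}. First let $d=2k$ and $m=n-d-1$. Put
$$\cP=\{(p_1,\dots,p_k): p_1\le n-1,\ p_j\ge p_{j+1}+2,\ p_k\ge2\},\qquad G(p)=\bigcup_{j=1}^k\{p_j,p_j+1\}.$$
To $u=x_{i_1}\cdots x_{i_l}$ with $i_1\le\dots\le i_l\le m$ and $l\le k$, attach the numbers $\lambda_j=m+1-i_j$ for $j\le l$ and $\lambda_j=0$ for $l<j\le k$. Then attach the element of $\cP$ given by $p_j=\lambda_j+2(k-j)+2$. This identifies the members $U$ of $\cU(2k,n)$ with the order ideals $\cA=\cA(U)$ of $\cP$ that contain the image of $x_1$. The sets $G(p)$, $p\in\cA$, generate a $(2k-1)$-ball $B$, and
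$$S_{2k}(U)=B\cup(\{1\}*\partial B).$$

The \emph{one-point suspension} of a sphere $\Gamma$ at the vertex $1$ has a new vertex $1'$. Its facets are $F\cup\{1'\}$ for all facets $F$ of $\Gamma$, and $F\cup\{1\}$ for the facets $F\not\ni1$. This operation preserves polytopality (see \cite{JL}), and it takes $S_{2k}(U)$ to $S_{2k+1}(U)$. It changes $\Gamma_k$ in $O(n^{k-1})$ sets, and it at most doubles the number of facets in which two spheres differ.

Let $\widehat\cH\subset[n]^k$ be the symmetric down-set generated by $\cA$, and let $\cH$ be the family of $k$-sets lying in $\widehat\cH$.

\begin{lemma}\label{hyper}
One has $|\cH\sd\cA|=O(n^{k-1})$ and $|\cH\sd S_{2k}(U)_k|=O(n^{k-1})$.
\end{lemma}

\begin{proof}
All but $O(n^{k-1})$ of the $k$-sets belong to $\cP$, so let $r\in\cP$. We have $r\in\cH$ if and only if $r\in\cA$, and in that case $r$ is a face. Conversely, if $r$ is a face, then it meets each pair of some $G(p)$, $p\in\cA$, exactly once. Hence $r-(1,\dots,1)\in\cH$. Each line parallel to $(1,\dots,1)$ contains at most one such $r$ outside $\cH$.
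\end{proof}

\section{Polytopes with prescribed cuts}

Fix $N=2^L$ with $k<N\le\sqrt n$, and put $M=\lfloor n/N\rfloor$. The sets $V_i=\{(i-1)M+1,\dots,iM\}$, $i\in[N]$, are called \emph{clusters}. A \emph{type} is a $k$-subset of $[N]$. A $k$-subset of $[n]$ \emph{has type} $S$ if it meets $V_i$ for every $i\in S$. For a family $\cT$ of types, let $\cK(\cT)$ be the family of $k$-sets whose type is in $\cT$. Since $N^2\le n$, all but $O(n^k/N)$ of the $k$-sets have a type and contain neither the first nor the last element of any cluster.

A \emph{dyadic interval} is a subset $\{a2^j+1,\dots,(a+1)2^j\}$ of $[N]$, and a \emph{dyadic cube} is a product of dyadic intervals of equal length. Every interval of $[N]$ is a disjoint union of $O(\log N)$ dyadic intervals. A \emph{box} is a product of $k-1$ dyadic intervals, any two of which are equal or disjoint. The \emph{cut at $i$} defined by a box is the set of types $S\ni i$ such that some ordering of $S\setminus\{i\}$ lies in the box.

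Let $W$ be the space of real polynomials in $t$ of degree at most $2k$. As in \cite{BL}, we use points of the moment curve at widely separated scales.

\begin{lemma}\label{separate}
There are disjoint real intervals $[t_i,t_i+\eta]$, $i\in[N]$, with the following property. Put $q_S=\prod_{i\in S}(t-t_i)(t-t_i-\eta)$. For every cut $X$ at $i$ there is $z\in W^*$ such that $z(q_S)>0$ for $S\in X$, and $z(q_S)<0$ for all other types $S\ni i$.
\end{lemma}

\begin{proof}
Let $\eta_\ell=\xi^{(2k)^\ell}$ with $\xi>0$ small. Put $\eta=\eta_{L+1}$ and $t_i=\sum_{\ell=1}^Lb_\ell\eta_\ell$, where $b_1,\dots,b_L$ are the binary digits of $i-1$, the most significant first.

For a dyadic interval $J$ of length $2^{L-\ell}$, put $\zeta_J=\eta_{\ell+1}=\eta_\ell^{2k}$ and $s_J=t_{\min J}-\zeta_J$. Then $q_{\{j\}}(s_J)$ lies in $[\zeta_J^2,9\zeta_J^2]$ if $j\in J$, and in $[\eta_\ell^2/4,1]$ otherwise. So for $|T|=k-1$ and $1\le r\le k-1$,
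$$0<q_T(s_J)\le9^k\zeta_J^{2r}\ \text{ if }|T\cap J|\ge r,\qquad q_T(s_J)\ge4^{-k}\zeta_J^{2r-1}\ \text{ if }|T\cap J|<r.$$
Let $J$ run over the distinct factors of the box defining $X$, and let $r_J$ be the multiplicity of $J$. A type $T\cup\{i\}$ is in $X$ exactly when $|T\cap J|\ge r_J$ for all $J$. For $\deg q\le2k-2$, let $\lead(q)$ be the coefficient of $t^{2k-2}$ and set
$$z(q_{\{i\}}q)=\lead(q)-\sum_J\zeta_J^{\frac12-2r_J}q(s_J).$$
As $\xi\to0$, the value $z(q_{T\cup\{i\}})$ tends to $1$ if $T\cup\{i\}\in X$, and to $-\infty$ otherwise. Extend $z$ linearly to $W$.
\end{proof}

Suppose that for each $i\in[N]$ we are given a list of at most $M-2$ cuts at $i$. For a type $S\ni i$, let $\tau_i(S)$ be the position of the first cut in this list that contains $S$, or $\infty$ if there is none. Let $\cT$ be the family of types contained in no cut, and put
$$\Lambda=\sum_{S\notin\cT}\ \prod_{i\in S}\min\{\tau_i(S),M\}.$$
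The next construction is a variant of Shemer's sewing \cite{Sh}.

\begin{proposition}\label{cuts}
There is a simplicial $2k$-polytope $P$ with vertex set $[n]$ such that
\begin{itemize}
\item[(i)] $|(\partial P)_k\sd\cK(\cT)|\le\Lambda+O(n^k/N)$;
\item[(ii)] with at most $n$ exceptions, $G(p)$ is a facet of $P$ whenever $p\in\cK(\cT)$ and no $p_j$ is the last element of a cluster.
\end{itemize}
\end{proposition}

\begin{proof}
Let $a_i,a_i'\in W^*$ be the evaluations at $t_i$ and $t_i+\eta$. Let $z_{i,l}$ be the functional of Lemma \ref{separate} for the $l$-th cut at $i$. If the list has fewer than $l$ cuts, let $-z_{i,l}$ be the coefficient of $t^{2k}$. Write $V_i=\{v_{i,0}<\dots<v_{i,M-1}\}$ and $s_l=l/(M-1)$. For $v=v_{i,l}$ define
$$c_v=(1-s_l)a_i+s_la_i',\qquad u_v=(1-s_l)\sum_{j=1}^{l}\kappa^jz_{i,j},$$
where $\kappa>0$ is small.

Fix a type $S\ni i$, put $\tau=\tau_i(S)$, and consider the planar points $A_l=(s_l,u_{v_{i,l}}(q_S))$. For $1\le l\le l'\le M-1$, the height of $A_{l'}$ above the line through $A_{l-1}$ and $A_{M-1}=(1,0)$ is
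$$(1-s_{l'})\big(\kappa^lz_{i,l}(q_S)+O(\kappa^{l+1})\big).$$
If $1\le l<\min\{\tau,M-1\}$, then $z_{i,l}(q_S)<0$. So $A_{l-1}$, $A_l$ and any later point form a strictly convex corner at $A_l$. If $\tau$ is finite, then $A_\tau,\dots,A_{M-2}$ lie strictly above the segment $A_{\tau-1}A_{M-1}$. Thus the vertices of the lower convex hull are $A_{M-1}$ and the $A_l$ with $l<\tau$, and the other points lie strictly above this hull.

Now fix $\kappa$. For small $\varepsilon>0$ choose vectors $v^\varepsilon=c_v+\varepsilon u_v+O(\varepsilon^2)$ in general linear position. They are positive on the polynomial $1$, so they span the cone over a simplicial $2k$-polytope $P'$. We establish two facts, valid for all small $\varepsilon$.

\smallskip
[Faces] For each $i\in S$ choose a vertex or an edge $E_i\subset V_i$ of the lower hull, and put $E=\bigcup E_i$. The $2k$ functionals $a_i,a_i'$ with $i\in S$ are independent. Hence there is $g\in W$ such that $u_v(q_S)-c_v(g)\ge0$ for $v\in\bigcup_{i\in S}V_i$, with equality exactly on $E$. We have
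$$v^\varepsilon(q_S-\varepsilon g)=c_v(q_S)+\varepsilon\big(u_v(q_S)-c_v(g)\big)+O(\varepsilon^2),$$
and $c_v(q_S)$ is zero on the clusters of $S$ and positive on the others. The $c_v$ with $v\in E$ are independent. So a correction of size $O(\varepsilon^2)$ makes $q_S-\varepsilon g$ zero on $E$ and positive on all other points. Thus $E$ is a face of $P'$.

\smallskip
[Nonfaces] Let $F$ have type $S$ and contain no first or last element of a cluster. Suppose that $F$ contains $v=v_{i,l}$ with $l\ge\tau_i(S)$. We claim that $F$ is not a face. Otherwise, along a sequence $\varepsilon\to0$, it has supporting polynomials $q_\varepsilon$ converging to some $q\ne0$. Then $q$ is nonnegative on all $a_j,a_j'$ and vanishes at an interior point of each segment $[a_j,a_j']$, $j\in S$. Hence $q$ is a positive multiple of $q_S$. Write $c_v=\mu c_{v_1}+(1-\mu)c_{v_2}$, where $v_1=v_{i,\tau-1}$, $v_2=v_{i,M-1}$ and $0<\mu<1$. Then
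$$0\ge\big(v^\varepsilon-\mu v_1^\varepsilon-(1-\mu)v_2^\varepsilon\big)(q_\varepsilon)=\varepsilon\big(u_v-\mu u_{v_1}-(1-\mu)u_{v_2}\big)(q)+o(\varepsilon).$$
The right side is positive because $A_l$ lies above $A_{\tau-1}A_{M-1}$, a contradiction.

\smallskip
These two facts give (i) and (ii) for $P'$. Some labels in $[n]$ may not be vertices of $P'$. For each of them, stack a new vertex with that label onto a facet. Each stacking destroys one facet and creates $O(1)$ faces, so the resulting polytope $P$ is as required.
\end{proof}

\section{Squeezed spheres are nearly polytopal}

\begin{lemma}\label{coarse}
Let $\cD\subset[N]^k$ be a symmetric down-set which is a union of dyadic cubes of side $w$. There are lists of $O((N/w)^{k-2})$ cuts at each $i$ such that the types in no cut are exactly the types in $\cD$, and
$$\sum_{S\notin\cD}\ \prod_{i\in S}\tau_i(S)=O\big(wN^{k-1}(N/w)^{k(k-2)}\big).$$
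\end{lemma}

\begin{proof}
Let $\cD_i=\{x\in[N]^{k-1}:(i,x)\in\cD\}$. At $i$, list the cuts defined by the maximal dyadic cubes disjoint from $\cD_i$, larger cubes first. Their sides are at least $w$. Each is the whole grid or is contained in a mixed dyadic cube of twice its side. By Lemma \ref{grid}, $O((N/2^j)^{k-2})$ of them have side at least $2^j$.

For a type $S\notin\cD$, let $2^j\ge w$ be the side of the largest dyadic cube of $[N]^k$ that contains $S$ and misses $\cD$. By Lemma \ref{grid} again, a given $j$ occurs for $O(2^jN^{k-1})$ types. By symmetry, $\tau_i(S)=O((N/2^j)^{k-2})$ for \emph{every} $i\in S$. So the sum is
$$O\Big(\sum_{2^j\ge w}2^jN^{k-1}(N/2^j)^{k(k-2)}\Big).$$
Since $k(k-2)\ge3$, this series is dominated by its first term.
\end{proof}

Given $U\in\cU(2k,n)$, let $\cD(U)$ be the set of $(i_1,\dots,i_k)\in[N]^k$ such that $V_{i_1}\times\dots\times V_{i_k}$ meets $\widehat\cH$. It is a symmetric down-set, and Lemma \ref{grid} gives
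\begin{equation}\label{blocks}
|\cK(\cD(U))\sd\cH|=O(n^k/N).
\end{equation}

\begin{theorem}\label{nearly}
Let $d\ge6$. For every $U\in\cU(d,n)$ there is a simplicial $d$-polytope $P$ with vertex set $[n]$ such that
$$|S_d(U)\sd\partial P|=O(n^{k-\frac1{k-1}})\quad\text{and}\quad|U\sd U(P)|=O(n^{k-\frac1{k-1}}).$$
\end{theorem}

\begin{proof}
The second estimate follows from the first by \eqref{kalai}, \eqref{udist} and Lemma \ref{lip}. For the first it is enough to bound the number of facets that are not common to both spheres. By one-point suspension we may assume $d=2k$.

Let $N$ be the largest power of $2$ with $N^{k-1}\le cn$, where $c>0$ is a small constant. Then the lists of Lemma \ref{coarse} for $\cD(U)$ and $w=1$ have length at most $M-2$, and $\Lambda=O(N^{k-1}M^k)=O(n^k/N)$. Let $P$ be given by Proposition \ref{cuts}.

By \eqref{blocks} and Lemma \ref{hyper}, both $\partial P$ and $S_{2k}(U)$ have $|\cA|+O(n^k/N)$ faces with $k$ elements. For a $(2k-1)$-sphere on $[n]$, the Dehn--Sommerville equations give
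$$f_{2k-1}=h_k+2\sum_{i<k}h_i=f_{k-1}+O(n^{k-1}).$$
So both spheres have $|\cA|+O(n^k/N)$ facets. By Proposition \ref{cuts}(ii), all but $O(n^k/N)$ of the sets $G(p)$, $p\in\cA$, are facets of both. Hence they differ in $O(n^k/N)$ facets.
\end{proof}

\section{Lower degrees and generic initial ideals}

For a family $\cF$ of $k$-subsets of $[n]$ and a $(k-1)$-set $\rho$, define the \emph{lower degree}
$$o_\cF(\rho)=|\{v<\min\rho:\rho\cup\{v\}\in\cF\}|.$$
Put $\|\cF-\cF'\|=\sum_\rho|o_\cF(\rho)-o_{\cF'}(\rho)|$. This is at most $|\cF\sd\cF'|$, and it can be much smaller. Let $\overline\cF$ be the complex consisting of $\cF$ and all subsets of $[n]$ with fewer than $k$ elements. We call a family \emph{shifted} if it is closed under replacing an element of a member by a smaller element outside that member.

We use symmetric algebraic shifting. Let $\alpha(x_{i_1}\cdots x_{i_l})=x_{i_1}x_{i_2+1}\cdots x_{i_l+l-1}$ for $i_1\le\dots\le i_l$. Let $\Delta(\Gamma)$ be the complex with Stanley--Reisner ideal $\alpha(\gin(I_\Gamma))$, with the order of its vertices reversed. Then $\Delta(\Gamma)$ is shifted, has the same $f$-vector as $\Gamma$, and determines $\gin(I_\Gamma)$. The operation $\Delta$ preserves inclusions and fixes shifted complexes. See \cite[\S8]{H}.

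\begin{lemma}\label{lowdeg}
Let $1\le r\le n-k+1$, and suppose that $o_{\Gamma_k}(\rho)\le r$ for all $\rho$. Then $\min F\le r$ for every $F\in\Delta(\Gamma)_k$.
\end{lemma}

\begin{proof}
Let $A$ be the quotient of $R_{[n]}/I_\Gamma$ by $s=r+k-1$ generic linear forms. If $v\in T\subset[n]$ and $|T|\le s$, then in $A$ the variable $x_v$ is a linear combination of the variables outside $T$.

Taking for $T$ the support of a nonsquarefree monomial of degree $k$, we express this monomial by monomials of larger support. So $A_k$ is spanned by the squarefree monomials $x_F$, $F\in\Gamma_k$. Write $F=\rho\cup\{v\}$ with $v<\min\rho$, and take
$$T=\rho\cup\{v'<\min\rho:\rho\cup\{v'\}\in\Gamma\}.$$
This expresses $x_F$ by monomials $x_{\rho\cup\{u\}}$ with $u>\min\rho$ and $u\notin\rho$. For these sets the sum of the $k-1$ largest elements exceeds that for $F$. Descending induction on this sum gives $A_k=0$.

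Hence $\gin(I_\Gamma)$ contains all monomials of degree $k$ in $x_1,\dots,x_{n-s}$ \cite[Lemma 5.4]{M1}. Their images under $\alpha$ lie in $\alpha(\gin(I_\Gamma))$ \cite[Lemma 1.7]{M1}, and they are all the squarefree monomials of degree $k$ in $x_1,\dots,x_{n-r}$. Reversing the vertices gives the claim.
\end{proof}

For graphs, the next result is a familiar consequence of the $0$-extension lemma of rigidity theory. Like the proof of \cite[Theorem 1.6]{M1}, our proof plays inclusions against Hilbert functions.

\begin{proposition}\label{degrees}
If $\cH$ is a shifted family of $k$-sets and $o_\cF=o_\cH$, then $\gin(I_{\overline\cF})=\gin(I_{\overline\cH})$.
\end{proposition}

\begin{proof}
For each $\rho$ choose a permutation $\pi_\rho$ of $[\min\rho-1]$ that maps $[o_\cH(\rho)]$ onto $\{v<\min\rho:\rho\cup\{v\}\in\cF\}$. Let $\Sigma$ be a shifted complex on $[n]$ of dimension at most $k-1$. Obtain $\psi\Sigma$ from $\Sigma$ by replacing each $\rho\cup\{v\}\in\Sigma_k$, $v<\min\rho$, with $\rho\cup\{\pi_\rho(v)\}$. Since $\Sigma$ is shifted, $\psi\Sigma$ is a complex. It has the same $f$-vector as $\Sigma$, the map $\psi$ preserves inclusions, and $\psi\overline\cH=\overline\cF$. It suffices to prove $\Delta(\psi\Sigma)=\Sigma$.

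Let $\langle F\rangle$ be the smallest shifted complex on $[n]$ containing $F$. By comparing $f$-vectors, it is enough to prove $F\in\Delta(\psi\langle F\rangle)$ whenever $|F|\le k$. This is clear for $|F|<k$. For $|F|=k$ we use induction on the sum of the elements of $F$. The complex $\Delta(\psi\langle F\rangle)$ contains all faces of $\langle F\rangle$ other than $F$, so it has exactly one further face $F'$, and $|F'|=k$.

The $k-1$ largest elements of $F'$ form a face of $\langle F\rangle$, so they are componentwise at most the $k-1$ largest elements of $F$. All lower degrees of $\psi\langle F\rangle$ are at most $\min F$, so $\min F'\le\min F$ by Lemma \ref{lowdeg}. Thus $F'\in\langle F\rangle$, which forces $F'=F$.
\end{proof}

\begin{cor}\label{degdist}
If $\cH$ is a shifted family of $k$-sets, then for any complexes $\Gamma,\Gamma'$ on $[n]$,
$$\dist(\Gamma,\Gamma')\le\|\Gamma_k-\cH\|+\|\Gamma'_k-\cH\|+O(n^{k-1}).$$
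\end{cor}

\begin{proof}
By adding or deleting $\|\Gamma_k-\cH\|$ sets, we turn $\Gamma_k$ into a family $\cF$ with $o_\cF=o_\cH$. By Lemma \ref{lip} and Proposition \ref{degrees}, $\dist(\Gamma,\overline\cH)\le\|\Gamma_k-\cH\|+O(n^{k-1})$. The same holds for $\Gamma'$.
\end{proof}

\section{The optimal approximation}

\begin{theorem}\label{optimal}
For $d\ge8$ one has
$$\delta(d,n)=\Theta\left(\frac{n^k}{(n\log n)^{1/(k-1)}}\right).$$
The lower bound also holds for $d=6,7$.
\end{theorem}

\begin{proof}[Proof of the lower bound]
We refine the counting argument of \cite{K1} and \cite[\S6]{M1}. Let $m=n-d-1$, $N=\lceil(Cn\log n)^{1/(k-1)}\rceil$ with $C$ a large constant, and $M=\lfloor m/N\rfloor$. There is an integer $\sigma$ which is the sum of the elements of $T\ge\binom Nk/(kN)$ different $k$-subsets of $[N]$. Let $\cS$ be any family of $k$-subsets of $[N]$ with sum $\sigma$.

Define $U_\cS$ to consist of all monomials of degree less than $k$, and those monomials $x_{m+1-\lambda_1}\cdots x_{m+1-\lambda_k}$, $\lambda_1\ge\dots\ge\lambda_k$, for which $(\lceil\lambda_1/M\rceil,\dots,\lceil\lambda_k/M\rceil)$ has sum less than $\sigma$ or belongs to $\cS$. Then $U_\cS\in\cU(d,n)$ and $|U_\cS\sd U_{\cS'}|=M^k|\cS\sd\cS'|$.

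A fixed $U(P)$ is therefore within distance $M^kT/8$ of at most $\sum_{j\le T/4}\binom Tj\le2^{0.82T}$ of the $2^T$ sets $U_\cS$. For large $C$ we have $2^{0.18T}>n^{d(d+1)n}$. So by \cite{GP} some $U_\cS$ has distance more than $M^kT/8=\Omega(n^k/N)$ from every $U(P)$.
\end{proof}

Together with \eqref{udist} and Lemma \ref{lip}, this shows that Theorem \ref{nearly} is sharp up to a factor $(\log n)^{1/(k-1)}$.

\begin{cor}\label{far}
For $d\ge6$ there is $U\in\cU(d,n)$ such that every simplicial sphere $\Gamma$ with $U(\Gamma)=U$ differs from the boundary of every simplicial $d$-polytope on $[n]$ in $\Omega(n^k(n\log n)^{-1/(k-1)})$ faces.
\end{cor}

To match the lower bound, each cut must carry about $\log n$ bits of information about $U$. We borrow Lupanov's device from circuit complexity \cite{Lu}: all short patterns are stored once in a table, and a single cut selects one of them. The table consists of the first few clusters. By Corollary \ref{degdist}, faces may be deleted there instead of at the boundary of $\cH$.

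\begin{proof}[Proof of the upper bound]
Let $k\ge4$, and first let $d=2k$. Let $N$ be the largest power of $2$ with $N^{k-1}\le cn\log n$, where $c>0$ is a small constant. Then $N^{k-2}=O(M\log n)$. Choose powers of two $\beta$, $w=2^h$ and $Z$ with
$$\tfrac1{40}\log_2N<\beta\le\tfrac1{20}\log_2N,\qquad\log^2n\le w<2\log^2n,\qquad N^{1/8}\le Z<2N^{1/8}.$$
Put $\cD=\cD(U)$. We will choose lists of cuts such that, with lower degrees of families of types taken in $[N]$,
\begin{equation}\label{goal}
\|\cT-\cD\|=O(N^{k-1})\quad\text{and}\quad\Lambda=O(N^{k-1}M^k).
\end{equation}

This is enough. Indeed, $\|\cK(\cT)-\cK(\cD)\|=M^k\|\cT-\cD\|$. So by \eqref{blocks} the polytope of Proposition \ref{cuts} satisfies $\|(\partial P)_k-\cH\|=O(n^k/N)$. The same estimate holds for $S_{2k}(U)$ by Lemma \ref{hyper}, and both estimates survive one-point suspension. Now Corollary \ref{degdist}, \eqref{udist} and \eqref{kalai} give $|U\sd U(P)|=O(n^k/N)$ for $d=2k$ and for $d=2k+1$.

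\medskip
[Step 1: the table]
A \emph{pattern} is a function $\pi:\mathbb Z/\beta\to\mathbb Z_{\ge0}$ whose values sum to at most $\beta$. There are at most $4^\beta\le N^{1/10}$ patterns. Hence we can choose disjoint dyadic intervals $I(j,e,\pi)\subset[Z]$ of length $w\beta$, one for each $0\le j<h$, each $e\in[\beta^2]$ and each pattern $\pi$. For $x\in[N]$, let $Y(x)\subset[Z]$ consist of the first
$$2^j\pi\big(\lfloor(x-1)/2^j\rfloor\bmod\beta\big)$$
elements of every $I(j,e,\pi)$. The set of patterns is invariant under rotation, so $b=|Y(x)|$ does not depend on $x$.

\medskip
[Step 2: the target]
For $\rho\in[N]^{k-1}$ put $f(\rho)=|\{y:(\rho,y)\in\cD\}|$, and
$$g(\rho)=\begin{cases}f(\rho)+Z-b&\text{if }f(\rho)>Z,\\ Z&\text{if }f(\rho)\le Z.\end{cases}$$
Both functions are nonincreasing. Let $\cE\subset[N]^k$ consist of the tuples whose nonincreasing rearrangement $(\rho,y)$ satisfies $y\le g(\rho)$. Let $\cE^*$ be the union of the dyadic cubes of side $w$ that meet $\cE$. Both are symmetric down-sets, and $|\cE^*\setminus\cE|=O(wN^{k-1})$ by Lemma \ref{grid}.

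Let $\rho=(i_1>\dots>i_{k-1})$. The \emph{column} of $\rho$ consists of the types $\rho\cup\{y\}$ with $y<i_{k-1}$, which we identify with the numbers $y$. We have $o_\cD(\rho)=\min\{f(\rho),i_{k-1}-1\}$. Call $\rho$ \emph{low} if $f(\rho)\le Z$, \emph{high} if it is not low and $f(\rho)\ge i_{k-1}$, and \emph{middle} otherwise.

Fix $i_1$ and view $f,g$ as functions of $x=(i_2,\dots,i_{k-1})\in[N]^{k-2}$. Call a dyadic cube of side $w\beta$ in $[N]^{k-2}$ \emph{good} if
\begin{itemize}
\item $i_1>i_2>\dots>i_{k-1}>4Z$ throughout the cube, and
\item its points are all low, or all high, or all middle with $f\le i_{k-1}-4Z$.
\end{itemize}
Call $\rho$ \emph{bad} if $x$ is in no good cube. For each $i_1$ there are $O(ZN^{k-3})$ bad $\rho$. Indeed, the first condition excludes only $O(ZN^{k-3})$ of them. By Lemma \ref{grid}, so do the mixed cubes of the three down-sets $\{f>Z\}$, $\{f\ge i_{k-1}\}$ and $\{f>i_{k-1}-4Z\}$. The remaining bad $\rho$ satisfy $0<i_{k-1}-f<4Z$, and there are at most $4Z$ such points on each line in the last direction.

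For $0\le j\le h$, let $g_j(x)$ be the least multiple of $2^j$ that is at least the maximum of $g$ on the dyadic cube of side $2^j$ containing $x$. Then $g=g_0\le\dots\le g_h$, and Lemma \ref{grid} gives
\begin{equation}\label{variation}
\sum_x\big(g_{j+1}(x)-g_j(x)\big)=O(2^jN^{k-2})\qquad(0\le j<h).
\end{equation}
On a good low cube, $g_h=Z$. On a good low or middle cube, $g_h$ is less than every value of $i_{k-1}$ in the cube.

\medskip
[Step 3: four lists of cuts]
\emph{List 1} is given by Lemma \ref{coarse} for $\cE^*$.

\emph{List 2} acts on the columns with $i_{k-1}>Z$. It removes the $y$ with $f(\rho)<y\le Z$ if $\rho$ is low, and the $y\in[Z]\setminus Y(i_{k-1})$ if $\rho$ is middle. For fixed $i_2,\dots,i_{k-1},y$, the values of $i_1$ concerned form at most two intervals, because $f$ is nonincreasing. So this takes $O(ZN^{k-3}\log N)$ cuts at each $i_2$.

\emph{List 3} removes all $y>g(\rho)$ from each bad column, using $O(\log N)$ cuts at $i_1$. It also removes all $y>g_h$ from the columns of each dyadic cube $Q$ of side $w$ inside a good low or middle cube. This takes $O(\log N)$ cuts at $i_1$ for each $Q$; the last of them repeats the last factor of $Q$. The length of the list at $i_1$ is $O(((N/w)^{k-2}+ZN^{k-3})\log N)$. All types removed lie outside $\cE$.

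\emph{List 4} consists of cuts at $i_1$, taken in the order of the levels $j=h-1,\dots,0$. At level $j$, divide each good middle cube into dyadic cubes of side $2^j$, called \emph{cells}. Group the cells into dyadic \emph{blocks} of $\beta$ consecutive cells in the last direction. The integer $(g_{j+1}-g_j)/2^j$ is constant on cells. On a block it defines a function on $\mathbb Z/\beta$, with cells indexed as in Step 1. Let $s$ be the sum of its values.
\begin{itemize}
\item If $s\le\beta^3$, write this function as a sum of patterns $\pi_e$, $1\le e\le\lceil s/\beta\rceil$. For each $e$, use the cut defined by the product of the block and $I(j,e,\pi_e)$.
\item If $s>\beta^3$, remove the $y$ with $g_j<y\le g_{j+1}$ from the columns of each cell. This takes $O(\beta\log N)=O(s/\beta)$ cuts.
\end{itemize}
Each block uses $O(1+s/\beta)$ cuts. By \eqref{variation}, level $j$ uses $O((N/2^j)^{k-2}/\beta)$ cuts at $i_1$.

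At each $i$, merge the four lists so that the $l$-th member of each has position at most $4l$. The total length is $O(N^{k-2}/\log N)$ with a constant independent of $c$. So it is at most $M-2$ when $c$ is small.

\medskip
[Step 4: the lower degrees]
Lists 2--4 affect only the columns for which they were specified. List 1 removes no type of $\cE$. It also removes no $y\le g_h$ from a good low or middle column. Indeed, the dyadic cube of side $w$ containing such a type meets $\cE$, by the definition of $g_h$.

Consequently a good high column loses nothing, and a good low column keeps exactly $[f(\rho)]$. After Lists 1--3, a good middle column consists of $Y(i_{k-1})$ and the $y$ with $Z<y\le g_h$. Level $j$ of List 4 removes exactly $g_{j+1}-g_j$ of these elements, and different levels remove different elements. The number left is
$$b+(g_h-Z)-(g_h-g)=f(\rho).$$
Thus $o_\cT(\rho)=o_\cD(\rho)$ unless $\rho$ is bad. A bad column keeps its $y$ with $Z<y\le g(\rho)$ and a subset of $[Z]$, so its error is at most $Z$. Therefore $\|\cT-\cD\|=O(Z^2N^{k-2})=O(N^{k-1})$.

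\medskip
[Step 5: the value of $\Lambda$]
Attribute each type outside $\cT$ to the first of the four lists that removes it. We bound the contributions to $\Lambda/(N^{k-1}M^k)$, using $N^{k-2}=O(M\log n)$ and $k\ge4$.

By Lemma \ref{coarse}, List 1 contributes $O(w(w^{2-k}\log n)^k)=O(1)$. For each other list we bound one factor $\tau_i(S)$ by the position of the cut, and the other factors by $M$. List 2 concerns at most $ZN^{k-1}$ types and contributes $O(Z^2N^{-1}\log^2n)=O(1)$. The types attributed to List 3 lie in $\cE^*\setminus\cE$, so it contributes
$$O\big(w^{3-k}\log^2n+wZN^{-1}\log^2n\big)=O(1).$$
By \eqref{variation}, $O(2^jN^{k-1})$ types are attributed to level $j$ of List 4, and its cuts have positions $O(2^{-j(k-2)}M)$. So List 4 contributes $O(\sum_j2^{-j(k-3)})=O(1)$. This proves \eqref{goal}.
\end{proof}

The estimates for Lists 3 and 4 fail when $k=3$.

\begin{problem}
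For $d=6,7$ we have shown that $\delta(d,n)$ is $\Omega(n^{5/2}/\sqrt{\log n})$ and $O(n^{5/2})$. Is the lower bound the true order?
\end{problem}

\section{The number of generic initial ideals of polytopes}

The following criterion adapts the choice of a viewpoint in \cite{BL} and \cite{P}.

\begin{lemma}\label{threshold}
Let $\omega_2<\dots<\omega_n$ and $\theta$ be real numbers. Suppose that no $2k$ of the $\omega_v$ have sum $\theta$, and that any $2k$ of them which include $\omega_2$ have sum less than $\theta$. Then
$$\cA=\Big\{p\in\cP:\sum_{v\in G(p)}\omega_v<\theta\Big\}$$
equals $\cA(U)$ for some $U\in\cU(2k,n)$, and $S_{2k}(U)$ is polytopal.
\end{lemma}

\begin{proof}
The set $\cA$ is an order ideal containing every $p$ with $p_k=2$, which gives the first claim. The evaluations at the points $e^{\omega_v}$ span the cone in $W^*$ over a cyclic $2k$-polytope $C$. Put $q_F=\prod_{v\in F}(t-e^{\omega_v})$. By Gale's evenness condition, the facets of $C$ are the sets $F=G(p)$, with inner normal $q_F$, and certain sets $F$ containing $2$ and $n$, with inner normal $-q_F$.

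Let $z(q)$ be $e^\theta$ times the coefficient of $t^{2k}$ in $q$, minus $q(0)$. Then $z(q_F)=e^\theta-\exp(\sum_{v\in F}\omega_v)$. So $z$ is beneath the facets $G(p)$, $p\in\cA$, and beyond all other facets. For $p\in\cA$ and small $\varepsilon>0$, the polynomial $q_{G(p)}+\varepsilon$ is positive on $z$ and on $C$. Hence these vectors span the cone over a polytope. Give $z$ the label $1$. By \cite[\S5.2]{Gr}, the boundary of this polytope is $B\cup(\{1\}*\partial B)$.
\end{proof}

\begin{theorem}\label{count}
For $d\ge6$, the simplicial $d$-polytopes with $n$ vertices have $2^{\Theta(n\log n)}$ distinct generic initial ideals. The lower bound is attained by polytopal squeezed spheres.
\end{theorem}

\begin{proof}
The upper bound follows from \cite{GP}. By \eqref{kalai} and one-point suspension, it suffices to find $2^{\Omega(n\log n)}$ distinct sets $\cA$ as in Lemma \ref{threshold}.

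Let $a=\lfloor n/2\rfloor$, $l=\lfloor(n-a)/2\rfloor$ and $\theta=4k$. Choose $\omega_3<\dots<\omega_a$ in $(0,1)$ with distinct subset sums. There are $R=\Theta(n^{k-1})$ unions of $k-1$ disjoint pairs $\{v,v+1\}$ in $\{3,\dots,a\}$. Select any $l$ of their $R$ weight sums, say $\sigma_1>\dots>\sigma_l$.

Choose $\omega_{a+2j-1}<\omega_{a+2j}$ slightly below $(\theta-\sigma_j)/2$ for $1\le j\le l$. Choose any remaining weight larger than these, and $\omega_2$ very negative. For generic choices the hypotheses of Lemma \ref{threshold} hold. A union of $k-1$ pairs as above, together with $\{a+2j-1,a+2j\}$, has the form $G(p)$ with $p\in\cA$ exactly when the weight of that union is at most $\sigma_j$. So $\cA$ determines $\sigma_1,\dots,\sigma_l$. Since $k\ge3$, we obtain $\binom Rl\ge(R/l)^l=2^{\Omega(n\log n)}$ distinct sets $\cA$.
\end{proof}

\end{document}
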